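# A short proof of the heat-trace asymptotics for edge Laplacians with algebraic boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vertman determined the short-time behaviour of the terms by which the heat trace of an algebraic extension of the Hodge Laplacian on an edge space differs from that of the Friedrichs extension. We give a short proof that constructs no heat kernel and uses no edge calculus. Each term is a trace on the edge involving only the Dirichlet-to-Neumann operator, whose symbol we read off from Wronskians. The proof also gives the leading diagonal coefficients and stronger off-diagonal bounds. It restores a factor $t^{-b/2}$, where $b$ is the dimension of the edge, that is missing from the original statement.

## 1. The result

### Setting

We work in the setting of [V]. Let $M$ be the interior of a compact manifold whose boundary is a fibre bundle $\phi:Y\to B$. The fibre $F$ and the base $B$ are closed, and $b=\dim B$. On a collar the metric is
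$$g=g_0+g_1,\qquad g_0=dx^2+x^2g^F+\phi^*g^B,\qquad |g_1|_{g_0}=O(x^2),$$
with $g_1$ smooth up to $x=0$. The map $\phi$ is a Riemannian submersion for $g^F+\phi^*g^B$. The fibres carry a fixed metric, that is, $Y$ has fibrewise isometric local trivialisations.

Let $\Delta$ be the Hodge Laplacian, in one degree or in all degrees, and let $\Delta_{\rm Fr}$ be its Friedrichs extension. After a unitary rescaling, the Laplacian of each conical fibre is
$$\Delta_C=-\partial_x^2+x^{-2}(A-\tfrac14),$$
where $A\ge0$ is elliptic on $F$. Let $\hat E\to B$ be the sum of the eigenbundles of $A$ with eigenvalues $\nu^2$, $0\le\nu<1$. An element of $D_{\max}=\{u\in L^2:\Delta u\in L^2\}$ has boundary values $c^\pm u\in\mathcal D'(B;\hat E)$; see §3. They are the coefficients of
$$\psi_\nu^+=x^{1/2+\nu},\qquad \psi_\nu^-=\tfrac1{2\nu}x^{1/2-\nu}\quad(\nu>0),\qquad \psi_0^-=-\sqrt x\log x .$$

Let $E=E_1\oplus\dots\oplus E_q\subset\hat E$ be an orthogonal sum of subbundles, with $A=\nu_i^2$ on $E_i$. Let $\Pi$ be the orthogonal projection onto $E$, and let $\theta$ be a smooth endomorphism of $E$. The *algebraic extension* $\Delta_\theta$ is the restriction of $\Delta$ to those $u\in D_{\max}$ with
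$$c^-u\in\mathcal D'(B;E),\qquad \Pi c^+u=\theta\,c^-u. \tag{1}$$
In [V] the $E_i$ are the lines spanned by the eigenforms that carry a non-Friedrichs condition, $\theta$ is constant, and only self-adjoint extensions are considered.

The heat operator is written in [V] as
$$e^{-t\Delta_\theta}=e^{-t\Delta_{\rm Fr}}+\sum_{i,j}U_{ij}(t),\qquad U_{ij}=H_i*K_{ij}*H_j . \tag{2}$$
The right factor is $H_j=c_j^+e^{-t\Delta_{\rm Fr}}$, and the left factor is the corresponding adjoint kernel. The middle factor $K$ is the convolution inverse of $h\mapsto\theta h-\Pi c^+(H*h)$. Our normalisation of $\psi^-_\nu$ changes these objects only by nonzero constants. Put
$$T_{ij}(t)=\operatorname{Tr}U_{ij}(t),\qquad \ell=\log(1/t).$$

### Previous results

For isolated cones ($b=0$), formula (2) is due to Mooers [Mo]. Unusual powers of $t$ and inverse powers of $\log t$ were found by Falomir–Muschietti–Pisani–Seeley [FMPS] and Kirsten–Loya–Park [KLP]. Gil–Krainer–Mendoza [GKM] treated general cone operators.

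For edges, the only proof I know is Vertman's. He derives a full expansion of $T_{ij}$, and his main theorem [V, Theorem 8.4] states that $T_{ij}=O(\beta_{ij})$, where
$$\beta_{ij}(t)=\begin{cases}
\ell^{-2}, & i\ne j,\ \nu_i=\nu_j=0,\\
t^{\nu_j/2}\ell^{-1}, & \nu_i=0<\nu_j\ \text{(and symmetrically)},\\
t^{(\nu_i+\nu_j)/2}, & i\ne j,\ \nu_i,\nu_j>0,\\
\ell^{-1}, & i=j,\ \nu_i=0,\\
1, & i=j,\ \nu_i>0 .
\end{cases}$$

**A necessary correction.** For $b>0$ this statement is false as printed. It should read
$$T_{ij}(t)=O\big(t^{-b/2}\beta_{ij}(t)\big). \tag{3}$$
For example, take functions on $(0,1)\times\mathbb T^b$, so that $\nu=\frac12$. The Friedrichs condition is Dirichlet, and $\theta=0$ is Neumann. The Neumann spectrum of $(0,1)$ is the Dirichlet spectrum together with $0$. Hence $T_{11}=\operatorname{Tr}e^{-t\Delta_{\mathbb T^b}}$, which has exact order $t^{-b/2}$. The factor is lost in the trace formula preceding [V, Proposition 8.3]. Part (a) below shows that it is needed in every example.

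### Statement

**Theorem.** *The operators $U_{ij}(t)$ are trace class, and there is $\delta>0$ such that the following hold as $t\to0$.*

**(a)** *On the diagonal,*
$$T_{ii}(t)=\frac{\operatorname{rank}E_i\cdot\operatorname{vol}B}{(4\pi t)^{b/2}}\times\begin{cases}\nu_i+O(t^\delta),&\nu_i>0,\\ \ell^{-1}+O(\ell^{-2}),&\nu_i=0.\end{cases}$$

**(b)** *For $i\neq j$,* $\;T_{ij}(t)=O\big(t^{-b/2+(\nu_i+\nu_j)/2+\delta}\big)$.

**(c)** *Let $\mathcal G=\mathbb N_0+\sum_i\mathbb N_0\nu_i$. There is a full asymptotic expansion*
$$T_{ij}(t)\sim t^{-b/2}\sum_{\kappa\in\mathcal G}t^{\kappa/2}\,\Phi_{ij,\kappa}(\ell),$$
*and each $\Phi_{ij,\kappa}$ has an asymptotic expansion in descending integer powers of $\ell$.*

*Moreover, (2) holds whenever $\Delta_\theta$ is self-adjoint.*

Parts (a) and (b) contain all five cases of (3). For $b=0$ these are the printed bounds.

### What is new

The main contribution is the proof. The argument in [V] starts from the Mazzeo–Vertman construction [MV] of the Friedrichs heat kernel on a blown-up space, including its subleading term and its composition theorem. It continues with a term-by-term analysis of the boundary behaviour of $H*h$, and ends with further composition and pushforward arguments.

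We use none of this. Let $N(\lambda)$ be the Dirichlet-to-Neumann operator. We show that $T_{ij}$ is the trace, on the closed manifold $B$, of the inverse Laplace transform of
$$\big((N+\theta)^{-1}\big)_{ij}\;\partial_\lambda N_{ji}.$$
The leading symbol of $N$ is diagonal, with entries essentially $(|\eta|^2+\lambda)^{\nu}$ or $\log(|\eta|^2+\lambda)$. The theorem then follows by counting degrees. The analytic tools are Hardy's inequality, Lax–Milgram, interior elliptic estimates, and the textbook calculus with parameter on a closed manifold.

The ingredients have precedents. Krein's formula was applied to cones in [FP, HK]. For smooth boundaries, traces of differentiated Krein formulas appear in [BLL]. Homogeneous symbols with values in functions on a cone are Schulze's idea [Sc]. Defining boundary values by Green's formula goes back to Lions–Magenes [LM].

## 2. The operator near the edge

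A *chart* consists of coordinates $y$ on $B$, an orthonormal frame of $T^*B$, and a fibrewise isometric trivialisation of $Y$. We write $z$ for the variable in $F$.

**Lemma 1.** *After a unitary rescaling to the measure $dx\,d\mathrm{vol}_Y$, we have in each chart*
$$\Delta=\Delta_C+\Delta_B+x^{-1}W+V. \tag{4}$$
*Here:*

- *$\Delta_C$ is independent of $y$, and $\Delta_B$ is the scalar Laplacian of $B$.*
- *$W$ is a globally defined, $x$-independent family of symmetric differential operators on the fibres, of order at most two.*
- *$V$ is a combination, with smooth coefficients, of $\partial_y$, $\partial_y\partial_z$, and products of at most two of $x\partial_x,\ x\partial_y,\ \partial_z$.*

*Proof.* First let $g=g_0$. Split $d_Y=d_F+d_H+d_\Omega$ into the parts that change vertical degree by $1$, $0$ and $-1$. The last part has order zero. Let $\mathsf n$ be the vertical degree minus $\frac12\dim F$, and put $\mathsf e=dx\wedge$. Conjugation by the unitary rescaling $x^{\mathsf n}$ turns $d$ into $\mathsf e(\partial_x+\mathsf n/x)+x^{-1}d_F+d_H+xd_\Omega$. Thus
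$$d+d^*=G\partial_x+x^{-1}S+D_H+x(d_\Omega+d_\Omega^*),$$
where $G=\mathsf e-\mathsf e^*$, $S=\mathsf n(\mathsf e+\mathsf e^*)+d_F+d_F^*$ and $D_H=d_H+d_H^*$.

We have $G^2=-1$, and $G$ anticommutes with $S$ and $D_H$. Squaring gives (4), with $A=(GS-\frac12)^2$ and $W=SD_H+D_HS$. For $\varphi\in C^\infty(B)$, the operator $S$ commutes with $\varphi$ and anticommutes with $[D_H,\varphi]$. So $[W,\varphi]=0$, and $W$ acts along the fibres.

Adding $g_1$ amounts to conjugating $d$ by a bundle map in $1+x^2C^\infty$. This changes $d+d^*$ by $x$ times a first-order operator in $x\partial_x,x\partial_y,\partial_z$. It therefore changes only $V$. ∎

Fix $0<\epsilon<\frac12$ with $\epsilon<1-\nu$ for every $\nu$ occurring in $\hat E$. Extend $x$ to a positive function on $M$. Let $\chi(x)$ be a cutoff that equals $1$ near $0$ and has small support.

Let $\mathcal H$ be the form domain of $\Delta_{\rm Fr}$. On the cone $(0,\infty)\times F$, put $\nabla=\partial_x-\frac1{2x}$, so that $\Delta_C=\nabla^*\nabla+x^{-2}A$. Let $\mathcal H_C$ be the completion of $C_c^\infty$ for $Q(u)+\|u\|^2$, where
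$$Q(u)=\|\nabla u\|^2+\|x^{-1}A^{1/2}u\|^2 .$$
Let $\mathcal A^\tau$ be the Fréchet space of sections on the cone whose derivatives $(x\partial_x)^k\partial_z^\alpha u$ all lie in $x^{\tau'}L^2$ for every $\tau'\le\tau$. Such sections are $O(x^{\tau-1/2})$ at $0$ and decay rapidly at infinity.

**Lemma 2.**

1. *$\mathcal H\subset x^\epsilon L^2$ continuously. If $u(y)$ is smooth and compactly supported in a chart, with values in $\mathcal H_C$, then $\chi u\in\mathcal H$.*
2. *If $u$ is smooth on the cone, $u=O(\sqrt x)$ and $Q(\chi u)<\infty$, then $\chi u\in\mathcal H_C$.*
3. *For $\zeta\notin(-\infty,0]$, the Friedrichs resolvent $(\Delta_C+\zeta)^{-1}$ maps $\mathcal A^{\epsilon-1}$ continuously to $\mathcal A^{1-\epsilon}\cap\mathcal H_C$, and is holomorphic in $\zeta$.*

*Proof.* Let $u=\sqrt x\,v$ have compact support in $0<x<1$, and let $\tau>0$. Then $\nabla u=\sqrt x\,v'$. Integrating $\int x^{2\tau-1}|v|^2$ by parts gives Hardy's inequality
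$$\|x^{\tau-1}u\|\le\tau^{-1}\|\nabla u\|. \tag{5}$$

(1) Let $u\in C_c^\infty$ be supported in a chart and in $x<x_0$. Integrate by parts once, then use the ellipticity of $A$ and (5) with $\tau=\frac14$. This gives
$$|\langle(x^{-1}W+V)u,u\rangle|\le C\sum_{X\in\{1,\,x\nabla,\,x\partial_y,\,\partial_z\}}\|x^{-1/2}Xu\|^2\le C'x_0^{1/2}\langle(\Delta_C+\Delta_B)u,u\rangle .$$
So for small $x_0$ the forms of $\Delta$ and $\Delta_C+\Delta_B$ are equivalent on such sections. Cutoffs in $(x,y)$ have bounded gradient and hence preserve $\mathcal H$. Both claims follow, the first by (5).

(2) Cut $u$ off by a function that is linear in $\log x$ on $[\sigma^2,\sigma]$. The derivative of this cutoff contributes $O(1/|\log\sigma|)$ to $Q$. Let $\sigma\to0$.

(3) By (5), $\mathcal H_C\subset x^{1-\epsilon}L^2$. So any $f\in\mathcal A^{\epsilon-1}$ lies in $\mathcal H_C^*$, and Lax–Milgram gives a unique $u\in\mathcal H_C$ with $(\Delta_C+\zeta)u=f$.

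For $\omega=\min(x,T)^n$ we have $[\Delta_C,\omega]=\nabla^*\omega'-\omega'\nabla$. Hence
$$\|\omega u\|_{\mathcal H_C}\le C\big(\|x^{1-\epsilon}\omega f\|+\|\omega'u\|+\|\omega'\nabla u\|\big).$$
Letting $T\to\infty$ and inducting on $n$ gives $x^nu,\ x^n\nabla u\in L^2$ for all $n\ge0$.

The operator $x^2\Delta_C$ is elliptic and translation invariant in $\log x$. Apply interior estimates repeatedly to $x^2\Delta_Cu=x^2f-\zeta x^2u$ on dyadic intervals. They give $u\in\mathcal A^{1-\epsilon}$. All bounds are locally uniform in $\zeta$, so the resolvent identity gives holomorphy. ∎

Let $\Sigma=\{|\lambda|\ge\lambda_0,\ |\arg\lambda|\le3\pi/4\}$, with $\lambda_0$ large. By Lemma 2(1), the resolvent $R(\lambda)=(\Delta_{\rm Fr}+\lambda)^{-1}$ and each of its $\lambda$-derivatives are uniformly bounded on $\Sigma$ as maps
$$x^{-\epsilon}L^2\subset\mathcal H^*\longrightarrow\mathcal H\subset x^\epsilon L^2. \tag{6}$$
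This is the only estimate on $\Delta_{\rm Fr}$ that we need.

## 3. Boundary values and Krein's formula

For $a\in C^\infty(B;\hat E)$ with eigencomponents $a_\nu$, put $\psi^\pm a=\sum_\nu\psi^\pm_\nu a_\nu$. Then $\Delta_C\psi^\pm a=0$. We need one correction term $\tilde\psi^\pm a$, satisfying
$$\Delta_C\tilde\psi^\pm a=-x^{-1}W\psi^\pm a .$$
To find it, note that with $L=\log x$,
$$\Delta_C\big(x^{1/2+\sigma}v(L)\big)=x^{\sigma-3/2}\big(A-(\sigma+\partial_L)^2\big)v .$$
Take $\sigma=1\pm\nu>0$, and let $v$ be a polynomial in $L$. On the orthogonal complement of $\ker(A-\sigma^2)$, the operator on the right is invertible. On the kernel it is $-\partial_L(2\sigma+\partial_L)$, which we invert with zero constant term. Thus $\tilde\psi^\pm a_\nu$ is $x^{3/2\pm\nu}$ times a polynomial of degree at most two in $\log x$. It depends on $a$ pointwise in $y$.

Set $\Psi^\pm a=\chi(\psi^\pm+\tilde\psi^\pm)a$. By (4), $\Psi^\pm a\in D_{\max}\cap x^\epsilon L^2$. By Lemma 2, both $\Psi^+a$ and $\chi\tilde\psi^-a$ lie in $\mathcal H$.

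For $u\in L^2$ with $\Delta u\in x^{-\epsilon}L^2$, define
$$\langle c^\pm u,a\rangle=\pm\big(\langle\Delta u,\Psi^\mp a\rangle-\langle u,\Delta\Psi^\mp a\rangle\big). \tag{7}$$
Since $\Psi^+a$ lies in the Friedrichs domain, $c^-$ vanishes on that domain.

Let $\operatorname{Wr}(u,v)=\langle\partial_xu,v\rangle_F-\langle u,\partial_xv\rangle_F$. Suppose that $u$ and its derivatives by $x\partial_x,\partial_y,\partial_z$ are $O(x^{\epsilon-1/2})$. Then Green's formula gives
$$\langle c^\pm u,a\rangle=\pm\lim_{x\to0}\int_B\operatorname{Wr}(u,\Psi^\mp a), \tag{8}$$
because the boundary terms coming from $V$ are $O(x^{2\epsilon})$.

We have $\operatorname{Wr}(\psi^+_\nu,\psi^-_\nu)=1$. Hence
$$c^-\Psi^-=c^+\Psi^+=1,\qquad c^-\Psi^+=0,\qquad c^+\Psi^-=\theta_0 .$$
Here $\theta_0$, the constant term of the last Wronskian, is a bundle map. It vanishes unless $\nu+\nu'=1$ for two of the exponents.

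*Agreement with [V].* There the boundary values are the coefficients $h^\pm$ of a weak expansion. With the correction terms written out, this expansion is $u=\Psi^-h^-+\Psi^+h^++\tilde u$, where $\tilde u$ and $x\partial_x\tilde u$ are $O(x^{3/2-\epsilon})$ as distributions on $Y$. Since $\Psi^\mp a$ is smooth along $Y$, the same Wronskian computation gives $c^-u=h^-$ and $c^+u=h^++\theta_0h^-$. So the two conventions differ at most by a shift of $\theta$, which is arbitrary here.

Now define the Poisson operator and the Dirichlet-to-Neumann operator on $C^\infty(B;E)$ by
$$\gamma(\lambda)=\Psi^--R(\lambda)(\Delta+\lambda)\Psi^-,\qquad N(\lambda)=-\Pi c^+\gamma(\lambda).$$
Write $\gamma^\dagger(\lambda)=\gamma(\bar\lambda)^*$. From now on a prime on an operator family or symbol denotes $\partial_\lambda$. Directly from the definition of $\gamma$ and from (7),
$$(\Delta+\lambda)\gamma=0,\qquad c^-\gamma=1,\qquad\gamma'=-R\gamma,\qquad \Pi c^+R=\gamma^\dagger\ \text{ on }x^{-\epsilon}L^2. \tag{9}$$
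The last two identities give the key formula
$$N'=\gamma^\dagger\gamma. \tag{10}$$

By (9), the three factors of $U_{ij}$ in (2) have Laplace transforms $\gamma_i$, $K_{ij}(\lambda)$ and $\gamma_j^\dagger$, where $\gamma_i=\gamma|_{E_i}$ and $K(\lambda)=(N(\lambda)+\theta)^{-1}$. Thus
$$U_{ij}=\mathcal L^{-1}\big[\gamma_iK_{ij}\gamma_j^\dagger\big],\qquad \mathcal L^{-1}[X](t)=\frac1{2\pi i}\int_{\partial\Sigma}e^{t\lambda}X(\lambda)\,d\lambda, \tag{11}$$
with $\partial\Sigma$ oriented upwards. We show below that $K$ exists and that all three factors are uniformly bounded on $\Sigma$.

## 4. The symbol of $N$

Put $\zeta=|\eta|_y^2+\lambda$ and $\Lambda=(|\eta|^2+|\lambda|)^{1/2}$. For $\lambda\in\Sigma$ we have $|\zeta|\asymp\Lambda^2$. A symbol has *order $d$* if it is holomorphic in $\lambda$ and its derivatives $\partial_y^\beta\partial_\eta^\alpha\partial_\lambda^k$ are $O(\Lambda^{d-|\alpha|-2k})$.

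We use the following standard facts about the calculus with parameter on $B$ (see [Sh, §9]). For $b=0$ they reduce to matrix algebra.

- The usual asymptotic formulas for composition and change of coordinates hold.
- An operator of order $d\le0$ has norm $O(|\lambda|^{d/2})$ on each $H^s$, and is uniformly bounded from $H^s$ to $H^{s-d}$. This also holds for symbols with values in a Hilbert space.
- An operator of order $d<-b$ is trace class, and its trace is the integral of its symbol.
- Call a family *$s$-small* if it and its $\lambda$-derivatives are $O(|\lambda|^{-s})$ from $H^{-s}$ to $H^s$. A family has a given symbol expansion exactly when, for each $s$, it differs from all sufficiently long partial sums by $s$-small families.

A *term of degree $d$* is a symbol
$$\eta^\alpha\zeta^\sigma r(y,\log\zeta),\qquad|\alpha|+2\sigma=d. \tag{12}$$
Here $r(y,L)=L^l\tilde r(y,1/L)$ for some integer $l$. The matrix $\tilde r$ is smooth in $y$ and holomorphic in its second variable on a fixed disc about $0$. Such a term has order $d+\delta$ for every $\delta>0$.

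Let $\mathcal P^d$ be the class of families whose local symbols are asymptotic sums of terms with degrees in $d-\mathcal G$, finitely many of each degree. Finite sums of terms are closed under products and derivatives. So $\mathcal P^d$ is independent of the charts, and
$$\mathcal P^d\mathcal P^{d'}\subset\mathcal P^{d+d'},\qquad\partial_\lambda\mathcal P^d\subset\mathcal P^{d-2}.$$
The symbol of a product is the product of the symbols modulo $\mathcal P^{d+d'-1}$.

**Proposition 3.** *The family $\gamma(\lambda):L^2(B;E)\to L^2(M)$ is uniformly bounded on $\Sigma$, as is each of its derivatives. Its derivatives of high order are uniformly bounded in trace norm.*

*Moreover $N_{ij}\in\mathcal P^{\nu_i+\nu_j}$. Modulo $\mathcal P^{\nu_i+\nu_j-1}$, its symbol is $\delta_{ij}m_j(\zeta)$, where*
$$m_j=\frac{\Gamma(1-\nu_j)}{2\nu_j\Gamma(1+\nu_j)}\Big(\frac\zeta4\Big)^{\nu_j}\quad(\nu_j>0),\qquad m_j=\tfrac12\log\frac\zeta4-\Gamma'(1)\quad(\nu_j=0).$$

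*Proof.* **Step 1: a formal solution.** Work in a chart. Let $e(y)$ run through a local frame of $E_j$, and put $\nu=\nu_j$. Treat $\eta$ and $\zeta$ as independent variables. On $e^{iy\eta}p(x,y,z,\eta,\zeta)$, the derivative $\partial_y$ then acts on $p$ as $i\eta+\partial_y+(\partial_y|\eta|_y^2)\partial_\zeta$.

Give $x,\eta,\zeta$ the degrees $-1,1,2$, and expand the coefficients of $V$ in Taylor series in $x$. By (4), $\Delta+\lambda$ acts on $p$ as
$$(\Delta_C+\zeta)+x^{-1}W+V_1+V_2+\cdots .$$
Here $V_l$ has degree $2-l$. It is a polynomial in $x,\eta,x\partial_x,\partial_z,\partial_y,\partial_\zeta$, with coefficients smooth in $(y,z)$.

The equation $(\Delta_C+\zeta)p_0=0$ is solved by the modified Bessel function:
$$p_0=\frac{(\sqrt\zeta/2)^\nu}{\Gamma(1+\nu)}\sqrt x\,\mathsf K_\nu(x\sqrt\zeta)\,e=(\psi^-_\nu-m_j\psi^+_\nu)e+O(x^{5/2-\nu}|\log x|). \tag{13}$$
In particular $p_0\in\mathcal A^\epsilon$. For $k\ge1$, Lemma 2(3) defines $p_k\in\mathcal A^{1-\epsilon}\cap\mathcal H_C$ by
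$$(\Delta_C+\zeta)p_k=-x^{-1}Wp_{k-1}-\sum_{l=1}^kV_lp_{k-l}. \tag{14}$$
Each $p_k$ is smooth in $y$, polynomial in $\eta$ and holomorphic in $\zeta$. Dilations preserve $\mathcal H_C$, so uniqueness gives
$$p_k(x/\rho,\rho\eta,\rho^2\zeta)=\rho^{\nu-1/2-k}\,p_k(x,\eta,\zeta),\qquad\rho>0. \tag{15}$$

Consequently $p_k$ and its derivatives by $x\partial_x,\partial_z$ are symbols of order $\nu-1-k+\tau$ with values in $x^\tau L^2$. This holds for all $\tau\le\epsilon$, and for all $\tau\le1-\epsilon$ if $k\ge1$.

**Step 2: comparison with $\gamma$.** Take a partition of unity $\{\varphi\}$ subordinate to charts, and cutoffs $\tilde\varphi$ equal to $1$ near $\operatorname{supp}\varphi$. Put
$$P=\sum_\varphi\chi\,\tilde\varphi\operatorname{Op}(p_0+\dots+p_n)\,\varphi,\qquad Z=(\Delta+\lambda)P .$$
The symbols of $P$ have negative order with values in $x^\epsilon L^2$. The error $Z$ has three parts:

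- The terms left uncancelled by (14), including Taylor remainders, have order at most $1-n$ with values in $x^{-\epsilon}L^2$.
- The terms containing a derivative of $\chi$ have order $-\infty$. To see this, let $\tau\to-\infty$ in Step 1.
- The terms containing a derivative of $\tilde\varphi$ have order $-\infty$ by pseudolocality. The operators $\Delta_C$ and $W$ do not contribute to them.

The same holds after differentiation in $z$. Fix $s$ and take $n$ large. Then $Z$ and its $\lambda$-derivatives are $O(|\lambda|^{-s})$ as maps from $H^{-s}(B)$ to sections having $s$ derivatives in $(y,z)$ in $x^{-\epsilon}L^2$.

For smooth $h$, Lemma 2 and (13) give $Ph-\Psi^-h\in\mathcal H$. So $Ph-\gamma h$ lies in $\mathcal H$, and $\Delta+\lambda$ maps it to $Zh$. Therefore
$$\gamma=P-RZ. \tag{16}$$
Together with (6), this gives the bounds on $\gamma$. High derivatives of $\gamma$ are bounded from $H^{-s}(B)$ to $L^2(M)$ with $s>b$, and so are trace class on $L^2(B)$.

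By (9) and (16),
$$\langle Nh,a\rangle+\langle c^+Ph,a\rangle=\langle Zh,\gamma(\bar\lambda)a\rangle=\langle Zh,P(\bar\lambda)a\rangle-\langle Zh,R(\bar\lambda)Z(\bar\lambda)a\rangle .$$
The right side and its $\lambda$-derivatives are $O(|\lambda|^{-s})\|h\|_{H^{-s}}\|a\|_{H^{-s}}$. For the first pairing, use that each local piece of $P$ maps $H^{-s}$ to $H^{-s}(\mathbb R^b;x^\epsilon L^2)$. For the second, use (6). Thus $N+\Pi c^+P$ is $s$-small.

**Step 3: reading off the symbol.** For $a$ in the fibre of $E_i$ at $y$, put
$$w_k=\operatorname{Wr}(p_k,\psi^-a)+\operatorname{Wr}(p_{k-1},\tilde\psi^-a),\qquad p_{-1}=0 .$$
Since $A$ and $W$ are symmetric,
$$-\partial_xw_k=\langle\Delta_Cp_k+x^{-1}Wp_{k-1},\ \psi^-a\rangle_F+\langle x\Delta_Cp_{k-1},\ x^{-1}\tilde\psi^-a\rangle_F .$$
By (14), all four entries are square integrable on $0<x<1$. Hence the limit $w_k(0)=w_k(1)-\int_0^1\partial_xw_k\,dx$ exists. It is smooth in $y$, polynomial in $\eta$ and holomorphic in $\zeta$. The same formula and (15) bound $w_k(x)$ by a power of $\Lambda$, uniformly for $x\le1$.

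The leftover Wronskian $\operatorname{Wr}(p_n,\tilde\psi^-a)$ is $O(x^{1-\epsilon-\nu_i}\log^2x)$, with a constant that grows polynomially in $\Lambda$. So (8) and dominated convergence show that $c^+P$ is assembled from the local symbols $w_0(0)+\dots+w_n(0)$.

By (15), $\rho^{k-\nu_i-\nu_j}w_k(x/\rho,\rho\eta,\rho^2\zeta)$ is a polynomial of degree at most two in $\log\rho$. The same is true of its limit as $x\to0$. Scaling $\zeta$ to $1$ shows that $w_k(0)$ is a finite sum of terms (12) of degree $\nu_i+\nu_j-k$. This holds first for $\zeta>0$, and then for all $\zeta$ by analytic continuation.

Finally, (13) and the orthogonality of the $E_i$ give $w_0(0)=-m_j\langle e,a\rangle$. ∎

## 5. Proof of the theorem

**Inverting $N+\theta$.** Let $m=\operatorname{diag}(m_i)$. Every $|m_i|$ tends to infinity with $|\zeta|$. So for large $\lambda_0$ the matrix $\mu=(m+\theta)^{-1}$ exists, and
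$$\mu_{ij}=\frac{\delta_{ij}}{m_i}+\frac{\vartheta_{ij}}{m_im_j},\qquad\vartheta=-\theta(1+m^{-1}\theta)^{-1}. \tag{17}$$
The matrix $\vartheta$ is holomorphic in the variables $1/m_l$ near $0$. Expand it in those variables for which $\nu_l>0$. This exhibits $\vartheta$ as an asymptotic sum of terms with degrees in $-\mathcal G$ and with bounded $r$.

Quantise $\mu$ using a partition of unity. The resulting operator $K_0$ has order $0$, and $(K_0)_{ij}\in\mathcal P^{-\nu_i-\nu_j}$. By Proposition 3,
$$(N+\theta)K_0=1-J,\qquad J_{ij}\in\mathcal P^{\nu_i-\nu_j-1}.$$
Since $\nu_i-\nu_j<1$, the operator $J$ has negative order. Hence $\|J\|\le\frac12$ for large $\lambda_0$. In the identity
$$(1-J)^{-1}=\sum_{k<2n}J^k+J^n(1-J)^{-1}J^n,$$
the last term is $s$-small for large $n$. A left inverse of $N+\theta$ is obtained in the same way. Thus $K=K_0(1-J)^{-1}$ is the inverse of $N+\theta$, it has order $0$, and
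$$K_{ij}-(K_0)_{ij}\in\mathcal P^{-\nu_i-\nu_j-1}. \tag{18}$$
(In forming $K$, [V] keeps only the diagonal blocks of $N$. The proof of (18), and hence of (a)–(c), applies unchanged to that variant.)

**Formula (2).** Given $f\in L^2$, put $h=K\gamma^\dagger f$ and $u=Rf+\gamma h$. The identities (9) and the definition of $N$ extend by continuity to $h\in L^2(B;E)$. They give
$$(\Delta+\lambda)u=f,\qquad c^-u=h,\qquad\Pi c^+u=\gamma^\dagger f-Nh=\theta h .$$
So $R+\gamma K\gamma^\dagger$ is a right inverse of $\Delta_\theta+\lambda$ for all $\lambda\in\Sigma$. If $\Delta_\theta$ is self-adjoint, this right inverse is its resolvent, and $\Delta_\theta$ is bounded below. Applying $\mathcal L^{-1}$ gives (2).

**Moving the trace to $B$.** Integration by parts gives $\mathcal L^{-1}[X]=(-t)^{-n}\mathcal L^{-1}[\partial_\lambda^nX]$. Apply this to (11). For large $n$, every summand in the Leibniz expansion of $\partial_\lambda^n(\gamma_iK_{ij}\gamma_j^\dagger)$ has a trace-class factor. Hence $U_{ij}(t)$ is trace class, and the factors may be permuted cyclically under the trace. By (10),
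$$T_{ij}(t)=\operatorname{Tr}_{L^2(B;E_i)}\mathcal L^{-1}\big[K_{ij}N'_{ji}\big](t),\qquad K_{ij}N'_{ji}\in\mathcal P^{-2}. \tag{19}$$

**The contribution of one term.** An $s$-small remainder with $2s>b$ contributes $O(t^{s-1})$ to (19), as one sees by moving the contour to $t^{-1}\partial\Sigma$. It therefore suffices to treat a single term (12).

Use the trace formula on a high $\lambda$-derivative, apply Fubini, and integrate back by parts. Then substitute $\zeta=\xi/t$. For small $t$, the contribution of the term is
$$\frac{t^{-\sigma-1}}{(2\pi)^b}\iint\varphi(y)\,\eta^\alpha e^{-t|\eta|_y^2}\left(\frac1{2\pi i}\int_{\mathcal C}e^\xi\,\xi^\sigma\operatorname{tr}r(y,\ell+\log\xi)\,d\xi\right)d\eta\,dy, \tag{20}$$
where $\mathcal C$ is the boundary of $\{|\xi|\ge1,\ |\arg\xi|\le3\pi/4\}$.

The $\eta$-integral is a Gaussian moment. So a term of degree $d$ contributes $t^{-1-(b+d)/2}$ times a function of $\ell$. On $\mathcal C$ we have $\operatorname{Re}\log\xi\ge0$, and $\partial_L^kr=O(|L|^{l-k})$. Taylor's formula for $r$ about $L=\ell$ therefore expands this function in descending integer powers of $\ell$. The degrees in (19) are $d=-2-\kappa$ with $\kappa\in\mathcal G$. This proves **(c)**.

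**Off-diagonal entries.** Let $i\ne j$. By (17), (18) and Proposition 3,
$$K_{ij}\in\mathcal P^{-2\nu_i-2\nu_j}+\mathcal P^{-\nu_i-\nu_j-1},\qquad N'_{ji}\in\mathcal P^{\nu_i+\nu_j-3}.$$
The product lies in $\mathcal P^{-3-\nu_i-\nu_j}+\mathcal P^{-4}$. Hence, for some $C$,
$$T_{ij}(t)=O\Big(t^{-b/2}\ell^C\big(t^{(1+\nu_i+\nu_j)/2}+t\big)\Big).$$
Since $\nu_i+\nu_j<2$, this proves **(b)**.

**Diagonal entries.** Modulo $\mathcal P^{-3}$, the symbol of $K_{ii}N'_{ii}$ is $(m_i'/m_i)(1+\vartheta_{ii}/m_i)$. Its part of degree $-2$ is $\zeta^{-1}r(y,\log\zeta)$, where
$$r=\nu_i\quad(\nu_i>0),\qquad r=L^{-1}+O(L^{-2})\quad(\nu_i=0).$$
Insert this in (20), and use
$$\frac1{2\pi i}\int_{\mathcal C}e^\xi\,\frac{d\xi}\xi=1,\qquad\frac{dy}{(2\pi)^b}\int e^{-t|\eta|_y^2}\,d\eta=\frac{d\mathrm{vol}_B}{(4\pi t)^{b/2}} .$$
This gives the stated leading terms. The terms of lower degree contribute $O(t^{-b/2+\delta})$. This proves **(a)**. ∎
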